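# Connectedness of the web of toric Calabi–Yau fourfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Calabi–Yau threefolds that are hypersurfaces in toric varieties are known to form a connected web, as a by-product of the computer classification of reflexive polyhedra. For fourfolds no such classification is in sight. It is proven here, without a computer, that all toric Calabi–Yau fourfold hypersurfaces are connected to the sextic by birational maps and deformations, passing only through Calabi–Yau varieties with canonical singularities. The result covers every five dimensional reflexive polyhedron and all 322,383,760,930 weight systems, whether their Newton polyhedra are reflexive or not.

## 1 Introduction

Hypersurfaces in toric varieties, described by Batyrev's reflexive polyhedra [2], are the largest known supply of Calabi–Yau manifolds. If one polyhedron contains another, the two families are related by a singular transition. One would like to know whether all families form a single web, in the spirit of Reid's speculation on threefolds [3]. This question was one of the motivations for Skarke's classification of weight systems [1].

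For threefolds it was answered first for weighted projective spaces [4] and then in general [5, 6], and the geometry of the individual steps has recently been studied in [7]. These proofs are computer checks of complete lists. For polygons there is a proof by Mori theory [8].

For fourfolds, which define vacua of M-theory and F-theory, connectedness has been expected since [9, 10], but it has been established only for special classes. The method used for threefolds is not available. There are 322,383,760,930 weight systems, and the number of reflexive polyhedra has been estimated to exceed $10^{18}$ [11]. Moreover, the reflexivity theorem of [1] fails in five dimensions, so terminal singularities appear.

In the present work I prove that the web of toric fourfold hypersurfaces is connected. The idea is to simplify the ambient space until no lattice point of a fundamental parallelepiped can be added to its fan. Comparing such a point with its negative, as in Lemma 1 of [1], shows that the remaining singularities are very mild. They can then be removed by specializing the equation. In this way every fourfold is connected to a double cover, which is described by data in one dimension less, and the argument can be repeated.

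In section 2 I describe the transitions that are used. In section 3 I introduce minimal towers of simplices and determine their local structure. Section 4 contains the theorem and its proof.

## 2 Hypersurfaces and transitions

A *Calabi–Yau variety* is a complex projective variety $X$ with canonical singularities, $\omega_X\simeq\mathcal O_X$ and $H^i(\mathcal O_X)=0$ for $0<i<\dim X$. Two of them are *connected* if they are joined by a chain of Calabi–Yau varieties in which neighbours are either birational, or fibres of a flat projective family of Calabi–Yau varieties over a connected curve. The birational maps are automatically crepant.

Let $N\simeq\mathbb Z^n$ and $M$ be dual lattices with $1\le n\le5$, and put
$$\ell=2^{5-n}.$$
A finite set of vectors is *complete* if every vector is a nonnegative combination of them. For a finite set $B\subset N$ let
$$\Delta_k(B)=\{a\in M:\langle a,b\rangle\ge-k\ \text{ for all } b\in B\}.$$
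The elements $a\in\Delta_\ell(B)$ are the *monomials* of $B$, and $a^b=\langle a,b\rangle+\ell$ is the *exponent* of $b$ in $a$.

We call $B$ a *system* if both $B$ and $\Delta_\ell(B)$ are complete. A complete subset of a system is a system. Two systems are *equivalent* if they are joined by a chain of inclusions of systems.

For $n=5$ the vertices of a reflexive polyhedron form a system. So do the vertices of the simplex defined by any weight system of [11]. Systems of rank 5 describe the general class of toric Calabi–Yau hypersurfaces studied in [12]. Let $R(B)$ be the graded ring whose degree $k$ part is spanned by the $t^a$ with $a\in\Delta_k(B)$.

**Lemma 1:** Let $B$ be a system of rank 5. Let $f\in R(B)_1$ be an irreducible Laurent polynomial with complete support, such that a smooth projective model of $\{f=0\}$ has a nonzero holomorphic 4-form. Then $X(B,f)=\operatorname{Proj}R(B)/(f)$ is a Calabi–Yau variety.

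*Proof:* The toric divisors of $\operatorname{Spec}R(B)$ correspond to the vectors $(b,1)$, with $b$ a vertex of the convex hull of $B$. The support of $f$ contains some $a$ with $\langle a,b\rangle=-1$, so $f$ vanishes on none of these divisors and $(f)$ is prime.

The ring $R(B)$ is Gorenstein, with canonical module generated in degree 1. Hence $X=X(B,f)$ is Cohen–Macaulay, $\omega_X\simeq\mathcal O_X$, and the intermediate cohomology of $\mathcal O_X$ vanishes. For a resolution $\pi:Y\to X$, the subsheaf $\pi_*\omega_Y\subseteq\omega_X\simeq\mathcal O_X$ has a nonzero section, so it is all of $\omega_X$. This means that $X$ is normal with canonical singularities. $\Box$

The lemma applies to generic $f$, since the geometric genus is then the number of interior lattice points of the Newton polyhedron [14]. We write $X(B)$ for this generic hypersurface. If $B\subset B'$ and $f$ is generic for $B'$, then $X(B,f)$ is birational to $X(B')$ and deforms to $X(B)$. Thus equivalent systems give connected fourfolds.

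For a system of rank $n<5$ put $SB=(B\times\{1\})\cup\{(0,-1)\}$. This is a system of rank $n+1$, because its monomials include $(0,-1)$ and all $(a,\ell/2)$ with $a\in\Delta_\ell(B)$. For a simplex this operation adjoins a weight $1/2$, as in [11]. We define $X(B)=X(S^{5-n}B)$.

Call $B$ *thin* if there is a nonzero $a\in M$ with $|\langle a,b\rangle|\le1$ for all $b\in B$. The next lemma uses the simplest case of the mutations and degenerations of [13].

**Lemma 2:** (i) If $B$ is a thin system of rank $n\ge2$, then $X(B)$ is connected to $X(\bar B)$ for a system $\bar B$ of rank $n-1$.
(ii) If a system $B$ of rank 5 contains two vectors $\pm b\ne0$, then $X(B)$ is connected to $X(B')$ for a thin system $B'$.

*Proof:* (i) Write $N=\bar N\oplus\mathbb Z$ with $a$ as the last coordinate, and let $B_0,B_\pm\subset\bar N$ be the three layers of $B$. Put
$$\bar B=B_0\cup(B_++B_-),\qquad B'=(B_0\times\{0\})\cup((B_++B_-)\times\{1\})\cup\{(0,-1)\}.$$
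Both sets are complete. The restrictions $\bar a$ of the monomials of $B$ lie in $\Delta_{2\ell}(\bar B)$, so $\bar B$ is a system. The vectors $(\bar a,\ell)$ and $(0,-1)$ show that $B'\cup S\bar B$ is a system.

It remains to connect $X(B)$ with $X(B')$. The shear $(x,h,y)\mapsto(x,h,y-h)$ identifies $(SB)'$ with $S(B')$, so we may assume $n=5$.

Let $z=t^a$, and filter $R(B)$ by the order of vanishing at $z=1$. Consider a degree $k$ and a weight $\bar a$ with $\min\langle\bar a,B_0\rangle\ge-k$. The orders that occur are
$$0\le j\le 2k+\min\langle\bar a,B_+\rangle+\min\langle\bar a,B_-\rangle,$$
each of them once. These inequalities say that $(\bar a,k-j)\in\Delta_k(B')$, so the associated graded ring is $R(B')$. Dividing the Rees algebra by a generic element of degree 1 gives a flat family with fibres $X(B)$ and $X(B')$. After deleting finitely many other fibres, Lemma 1 applies to all of them.

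(ii) With $b$ as the last coordinate on $M$, the generic polynomial is $f=g_+z+g_0+g_-z^{-1}$. The birational substitution $z\mapsto zg_-$ turns it into $f'=g_+g_-z+g_0+z^{-1}$, which is irreducible and has complete support. If $\bar B$ is the projection of $B$ along $b$, this support consists of monomials of the thin set $B'=(\bar B\times\{1\})\cup\{(0,-1)\}$. By Lemma 1, $X(B',f')$ is a Calabi–Yau variety, and it deforms to $X(B')$. $\Box$

## 3 Minimal towers

A *simplex* in a lattice of rank $k\ge1$ is a complete set $C$ of $k+1$ vectors. The *multiplicity* $m_c$ is the index of the lattice generated by $C\setminus c$, so that $\sum m_cc=0$. The simplex is *unimodular* if all $m_c=1$. Subspaces and quotients always carry the induced lattices.

A *base* of a system $B$ is a subset that maps to a simplex of $N_{\mathbb R}/U$, where $U$ is a proper subspace (possibly zero) in which $B\cap U$ is complete. Its *type* is the list of its multiplicities in increasing order. Types are ordered lexicographically, a proper initial segment being smaller. This is a well-ordering.

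A point $v\in N$ is *admissible* for $B$ if $B\cup\{v\}$ is a system.

**Lemma 3:** Let $C$ be a base of $B$ and $p\in T\subseteq C$. Let $v$ be admissible, with $v\equiv\sum_C\theta_cc$ modulo $U$, $\theta_p=0$, and $\theta$ not identically zero on $T$. Assume $0\le\theta_c<1$, except that $\theta_c=1$ is allowed for a single $c\notin T$ with $m_c>m_p$. Then $B\cup\{v\}$ has a base whose type is smaller than the ordered list of the $m_c$, $c\in T$.

*Proof:* Let $\lambda=\max\theta_c/m_c$, attained on the set $I\not\ni p$. Then
$$v+\sum_{c\notin I}(\lambda m_c-\theta_c)\,c\equiv0\pmod U \tag{1}$$
is a positive relation.

If $I=\{i\}$, replace $i$ by $v$. The new multiplicities are $m_i$ for $v$ and $\theta_im_c-\theta_cm_i\le m_c$ for $c\ne i$. The inequality is strict for some $c\in T$, which proves the claim.

If $|I|\ge2$, then $I$ is a base over $U+\operatorname{span}(C\setminus I)$. Its multiplicities are $m_i/D$, where $D$ is the index of the lattice generated by $C\setminus I$ in its saturation, modulo $U$. The coefficients in (1) lie in $\frac1D\mathbb Z$. Hence $D\lambda m_c\ge1$, that is,
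$$m_i/D\le\theta_im_c\qquad(i\in I,\ c\notin I).$$
If $D\ge2$, the least new multiplicity is smaller than every $m_c$, because some $\theta_i<1$. If $D=1$, then $I$ consists of the elements of $C$ of least multiplicities, and all of these are smaller than $m_p$. In both cases the type is smaller. $\Box$

A *tower* is a complete set that is a disjoint union of *blocks* $T_1,\dots,T_s$, where $T_j$ is a simplex in $U_j/U_{j-1}$ and $U_j=\operatorname{span}(T_1\cup\dots\cup T_j)$. Every complete set contains a tower: take a minimal positive relation, divide by its span, and repeat. The *cones* of a tower are the bases of $N_{\mathbb R}$ obtained by omitting one element of each block. They define a complete fan. The image of $T_2,\dots,T_s$ modulo $U_1$ is the *quotient tower*.

The *box points* of a cone $\sigma$ are the lattice points $\theta=\sum_\sigma\theta_bb$ with $0\le\theta_b<1$. They represent the group $H=N/\mathbb Z\sigma$, whose order is the product of the multiplicities of the omitted elements. We also call this the order of $\sigma$. The *age* of $\theta$ is $\sum\theta_b$, and its *support* is the number of nonzero $\theta_b$.

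The coordinates are characters $\chi_b:H\to\mathbb R/\mathbb Z$, and we put $\kappa=\sum\chi_b$. The character group is $\mathbb Z^B/M$ modulo the omitted elements. A *pair* consists of two of the $\chi_b$ that are faithful and opposite. If $T_1=\{y_0,\dots,y_e\}$ is unimodular, the cones over a cone $\tau$ of the quotient tower have the same group as $\tau$. The one omitting $y_j$ has additional characters of the form $c_i-c_j$, $i\ne j$.

Now fix an equivalence class of systems and consider the smallest type of a base occurring in it. Among the towers in the class whose last block has this type, choose one with the most blocks, and then with the least sum of multiplicities. Call it a *minimal tower*. It has two properties.

* **(M1)** No point whose image modulo $U_{s-1}$ is a nonzero box point is admissible.
* **(M2)** No nonzero box point of any cone is admissible.

The first is Lemma 3. For the second, perform the exchange of that lemma in the last block on which the box point is nonzero. It either lowers the multiplicities or splits the block in two.

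A monomial $a$ is *bad* for $v$ if $\langle a,v\rangle<-\ell$, and *good* otherwise. For a box point, being bad means
$$\operatorname{ord}_\theta a:=\sum\theta_ba^b\le\ell\,(\operatorname{age}\theta-1)-1. \tag{2}$$
By (M2) every nonzero box point has a bad monomial, so its age is at least $\Lambda=1+1/\ell$. Its support is the sum of the ages of $\theta$ and of its inverse in $H$, hence at least $2\Lambda$.

**Lemma 4:** Let $\chi_1,\dots,\chi_5$ be characters of a finite abelian group $H\ne0$, with sum $\kappa$. Suppose that $2\le\sum\{\chi_i(g)\}<3$ for all $g\ne0$. Then, after renumbering, $\chi_1,\chi_2$ and $\chi_3,\chi_4$ are pairs and $\chi_5=\kappa$.

*Proof:* Adding the sums for $g$ and $-g$ shows that at most one $\chi_i$ vanishes at $g\neq0$, and that one does exactly if $\kappa(g)=0$. On a subgroup $\mathbb Z_q^2$ with $q$ prime, the $\chi_i$ would vanish on five different lines. Then $\kappa$ would vanish on the whole subgroup, forcing $q+1=5$. So $H$ is cyclic. It follows that four of the characters are faithful and the fifth has the same kernel as $\kappa$.

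Under these conditions, together with $\sum\{\chi_i(g)\}=2+\{\kappa(g)\}$ for $g\ne0$, the terminal lemma [15] states that $\chi_1,\dots,\chi_5,-\kappa$ split into three couples with sum zero. $\Box$

For a cone of a minimal tower with $H\ne0$ this has the following consequences.

* **$n=3$.** The cone has a pair. Apply the lemma to $\chi_1,\chi_2,\chi_3,-\kappa,0$.

* **$n=4$.** A box point of support 3 has age $3/2$ and order 2. If $|H|\ge3$, then $\chi_1,\chi_2$ may be taken to be a pair, and one of the following holds:
  * (I) $\chi_3,\chi_4$ is a pair;
  * (II) $\chi_3$ is faithful and $\chi_4=-2\chi_3$;
  * (III) $\kappa$ has order 2 and $\chi_3,\chi_4\ne0$.

  Indeed, if $2\kappa\ne0$ no point has age $5/2$, since by (2) its inverse would give a monomial with all exponents zero. The lemma then applies to $\chi_1,\dots,\chi_4,\kappa$ and gives (II). If $2\kappa=0$, apply it to $\chi_1,\dots,\chi_4,0$ on $\ker\kappa$. The characters $\chi_1+\chi_2$ and $\chi_3+\chi_4$ vanish on $\ker\kappa$ and add up to $\kappa$, so we may assume that the first is zero. Then $\chi_1$ is faithful because supports are at least 3.

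* **$n=5$.** Either $\kappa=0$, and we call the cone *Gorenstein*, or the conclusion of Lemma 4 holds, and we call it *paired*. Indeed, a point of age at least 3 has an inverse of age 2 and support 5, so (2) gives $\kappa=0$. A Gorenstein cone with a zero character is also paired. Counting lines as in the proof above shows that $H$ never contains $\mathbb Z_2^2$ or $\mathbb Z_3^2$.

Next consider a block $y_0,\dots,y_e$ with coprime relation $\sum w_iy_i=0$, and put $h=\sum w_i$. Modulo the $y_i$, a real vector $\xi=\sum\xi_iy_i$ is congruent to $\sum\{\xi_i-Pw_i\}y_i$ for every $P\in\mathbb R/\mathbb Z$. Let $\rho(P)$ be the sum of these coefficients. The $h$ solutions of the equations $w_iP=\xi_i$ are the *marks* of $\xi$, and $\delta$ denotes the number of couples of coinciding marks. Hermite's identity gives
$$\rho(P)=\sum_{\text{marks }P'}\{P'-P\}-\frac{h-e-1}2,\qquad\text{hence}\qquad\sum_{\text{marks}}\rho=\frac{he}2-\delta. \tag{3}$$
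From a $\mu$-fold mark to the next one, at distance $d$, the function $\rho$ increases by $\mu-hd$.

In particular $\min\rho\le e/2$. Applying this block by block gives the *covering bound* (compare [17]): any real vector can be moved into the lattice by adding a nonnegative combination of the elements of a tower, with coefficient sum at most half its rank.

**Lemma 5:** Let the above block be the first one of a minimal tower. Let $\theta\ne0$ be a box point of age $A$ of the quotient tower, and let $\sum\theta_bb+\xi$ be a lattice point. Then $A+\rho\ge\Lambda$ at all marks of $\xi$, and
$$\delta\le h(A+e/2-\Lambda). \tag{4}$$
Unless all $h\theta_b$ are integers,
$$\sum\lceil h\theta_b\rceil\ge\Lambda+h(\Lambda-e/2)+\delta. \tag{5}$$

*Proof:* At a mark, $A+\rho$ is the age of a box point. This and (3) give (4).

Let $P$ minimize $\rho$, and let $P_i$ minimize it among the marks of $y_i$. Since $\rho(P_i)-\rho(P)\equiv-h(P_i-P)$ modulo 1, the coefficient sum of $-h\xi$ at $-hP$ is at most
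$$\sum w_i(\rho(P_i)-\rho(P))\le he/2-\delta-h(\Lambda-A).$$
Adding $\sum\{-h\theta_b\}$ must give at least $\Lambda$, which is (5). $\Box$

Say that a tower has property $\mathrm P_\nu$, where $\nu\ge2$, if each of its cones has a pair or has order at most $\nu$.

**Lemma 6:** (a) If the first block is unimodular and one dimensional, $\mathrm P_\nu$ passes to the quotient tower.
(b) Let a tower of rank 3 have $\mathrm P_\nu$ with $\nu\le3$, and no box point of support 1. Then its last block has $\mathrm P_3$. If that block is one dimensional with largest multiplicity $m\ge2$, then either all other blocks are unimodular, or the first block has multiplicities $(1,1,2)$ and $m\le\nu$.

*Proof:* (a) The two cones over $\tau$ have additional characters $c$ and $-c$. If both occur in pairs, then $\tau$ has a pair or order at most 2.

(b) A one dimensional first block is unimodular, so (a) applies. If two one dimensional blocks remain and $m\ge2$, the lower one is unimodular, since otherwise there is a cone of order at least 4 without a pair. So (a) applies again.

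The remaining case is a triangle $y_0,y_1,y_2$ with multiplicities $d_0\le d_1\le d_2$, followed by a block $\{x,p\}$ with $m_p=m\ge2$. We compute in $\mathbb Z^B/M$ modulo $p$.

If $d_i\ge2$, the cone omitting $y_i$ and $p$ has order at least 4, and $\chi_x$ is not faithful. So the other two $y$'s form a pair, and $y_j+y_l=\frac{d_j+d_l}{d_i}y_i$. If $d_1\ge2$, the generator $y_1$ of the character group of order $md_2$ is therefore killed by $(d_0+d_1+d_2)/d_1\le 3d_2/2$, which is impossible. Hence $d_2\ge2$ implies $(d_i)=(1,1,2)$ and $y_2=y_0+y_1$. The other two cones then have characters $(\chi_x,\epsilon,\epsilon)$ and $(\chi_x,-\epsilon,-\epsilon)$. Both have pairs only if $m\le2$, so $m\le\nu$.

Finally let the triangle be unimodular and $m\ge4$. For each $j$, either $c_i+c_l=2c_j$ with $c_i-c_j$ faithful, or $c_j=c_i+\chi_x$ for some $i$. Two relations of the first kind, or a cycle of relations of the second kind, give $m\le3$. So we may assume $c_0=0$, $c_1+c_2=0$, and $(c_1,c_2)=(\chi_x,\chi_x)$ or $(\chi_x,2\chi_x)$. Again $m\le3$, a contradiction. $\Box$

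## 4 Connectedness of the web

**Proposition:** Every system is equivalent to a thin one or, if $n=5$, to one containing two vectors $\pm b\ne0$.

**Theorem:** The Calabi–Yau fourfolds $X(B)$ defined by all systems of rank 5 are connected to each other. In particular this holds for the hypersurfaces defined by five dimensional reflexive polyhedra, and for their crepant partial resolutions.

*Proof of the theorem:* Apply the proposition and Lemma 2 alternately. The process ends with the system $\{1,-1\}$ of rank one, whose fourfold is the hypersurface of degree 32 in $\mathbb P(1,1,2,4,8,16)$. $\Box$

The rest of this section proves the proposition. Suppose that it fails for some equivalence class, and let $B$ be a minimal tower in that class. Let $T$ be its last block and $k=|T|-1$. We call $U=U_{s-1}$, with its tower, the *fibre*. Let $p\in T$ have the largest multiplicity $m$. Then $m\ge2$, since otherwise $B$ is thin.

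A point is admissible as soon as every bad monomial is a nonnegative combination of good ones. Usually we write $a=(a+ju)+j(-u)$ with $-u$ good.

### The cases $n\le3$

For $n\le2$ there are no nonzero box points, contradicting $m\ge2$. For $n=3$ and $n=4$ we claim:
$$m>\ell,\ \text{ and the cone } T\setminus p \text{ of } N_{\mathbb R}/U \text{ has no pair.} \tag{6}$$

Otherwise there is a nonzero $u\in M\cap U^\perp$ with values in $[0,\ell]$ on $T\setminus p$ and $-\ell\le\langle u,p\rangle<0$. One can take $m$ times a dual basis vector, or the sum of the two dual basis vectors of a pair. Then $-u$ is a monomial. Add $u$ to every monomial as often as possible. The results satisfy $\langle a,p\rangle\le-1$, and together with $-u$ they are complete. So $-p$ is admissible.

If $k\ge2$, then $T\setminus p$ becomes a base of smaller type. If $k=1$ and the multiplicities differ, $-p$ contradicts (M1). If they are equal, the covering bound in the fibre moves $-p/m$ to a lattice point $v$ with
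$$\langle a,v\rangle\ge 1/m-\ell(n-1)/2>-\ell-1,\qquad\langle-u,v\rangle\ge-\ell,$$
and $v$ contradicts (M1). This proves (6). For $n=3$ it contradicts Lemma 6(b).

### Reduction to a simplex

Let $t=\sum_Tm_cc\in U$. Let $\tau$ be the set of generators of the smallest face of the fibre's fan containing $-t$, and put $C=T\cup\tau$. The elements of $C$ satisfy a positive relation.

**Lemma 7:** Assume that all cones of the fibre containing $\tau$ have order one. Then one of the following holds.

* (A) $C$ is a simplex of $N$, with the same multiplicities on $T$ as the base $T$.
* (B) All multiplicities of $T$ equal $m$, and $m\ge5$. For some block $T_j$ of the fibre, $T'=T_j\setminus\tau$ is a base of a subsystem, with all multiplicities equal to $m$ and $|T'|\ge|T|$. If $m=5$, then $|T'|=2$.

*Proof:* If $\tau$ spans $U$, we have (A). Otherwise let $T_j$ be the last block of the fibre for which $T'=T_j\setminus\tau$ has at least two elements. The set $C\cup T_1\cup\dots\cup T_{j-1}$ is complete in its span, and $T'$ is a simplex modulo that span. So $T'$ is a base of the union $B'$ of these two sets.

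The lattice $L$ generated by $B'$ contains $N\cap U$ and has index $g=\gcd(m_c:c\in T)$. The elements of $T'$ have equal weights in $T_j$, so the multiplicities of the base $T'$ are equal, and they divide $g$. By minimality, they and the $m_c$ all equal $g=m$, and $|T|\le|T'|$.

For $x,x'$ both in $T$ or both in $T'$, there is a linear form taking the values $1,-1$ on $x,x'$ and vanishing on the rest of $B'$. The forms coming from $T$ generate the group $L^*/M$ of order $m$, and so do those coming from $T'$.

If $|T||T'|>m$, two of the couples in $T\times T'$ differ by a form lying in $M$, and $B'$ is thin. If $|T'|=2$ and $m\le4$, the two generators agree up to sign, and again $B'$ is thin. What remains is (B). $\Box$

In case (A) let $q_c$ be the weights of $C$, normalized by $\sum q_c=1$. The elements $x_1,\dots,x_n$ of $C\setminus p$ form a cone of $B$ of order $m$. Each of its nonzero box points $\theta$ has a nonzero coordinate on $T$. Lemma 3 therefore shows:
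$$\theta\ \text{ is not admissible for } C,\ \text{ nor is }\ \theta+x_i\ \text{ if }\ \theta_i=0\ \text{ and }\ q_i>q_p. \tag{7}$$

We write monomials of $C$ as products of the $x_i$. They are the products of character $\ell\kappa$ and degree at most $\ell$, where $\deg x_i=q_i$. An *invariant* is a product $u$ of trivial character with exponents at most $\ell$. It defines an element of $M$ whose negative is a monomial. To contradict (7) we multiply bad monomials by invariants of order 1, and only need to check that the degree stays at most $\ell$.

### The case $n=4$

By (6), $m\ge3$. We first show that (A) holds.

If $k\ge2$, the fibre has no nonzero box points. In case (B) we would have $k=2$ and $t=0$, and $T'$ would be a second base of minimal type, to which (6) also applies. The pair of a cone would then involve one element of $T$ and one of $T'$, making $B$ thin.

If $k=1$, it suffices to show that the blocks of the fibre are unimodular and that $m\le4$. Let $e$ be the dimension of the first block.

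*$e=1$.* This follows from Lemma 6 with $\nu=2$.

*$e=2$.* A nonzero box point of the fibre would have order 2. Two of its three marks would coincide, giving a point of support at most 2. So the fibre is unimodular.

Suppose $m\ge5$. The quotient tower has a box point $(1/m,\beta)$ with $\beta\le1/2$, and (5) gives $\beta>1/3$. It also has the box point $(2/m,1-2\beta)$, which violates (5) if $m\ge7$ and (4) if $m=6$. If $m=5$, then $\beta=2/5$. The three values of $\rho$ are then multiples of $1/5$, are at least $9/10$, and have sum at most 3. So they all equal 1, which needs gaps of $1/3$ between the marks. This is impossible.

*$e=3$.* The only possible nonzero box point of a cone of this block is $(\frac12,\frac12,\frac12)$. Two cones cannot both have one, since the difference would have support 2. If the block is unimodular, (5) gives $m\le4$. Otherwise its relation is $y_1+y_2+y_3+2w=0$.

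In that case the cone omitting $w$ and $p$ has a pair, which we may take to be $y_1,y_2$. Thus $w=y_1+y_2$ in $\mathbb Z^B/M$ modulo $p$, and $y_2-y_1$ generates the torsion subgroup $\mathbb Z_m$. Normalize it to 1, and let $\chi$ and $f$ be the residues of the element of $T\setminus p$ and of $y_3-y_1$. The cones omitting $y_1,y_2,y_3$ have characters
$$(\chi,1,1,f),\qquad(\chi,-1,-1,f-1),\qquad(\chi,-f,1-f,1-2f).$$
The residues in the first list and in the negative of the second each sum to at least $\lceil3m/2\rceil$. Their total is $m+5$ if $f\le1$ and $2m+5$ otherwise. So $f\ge2$ and $m\le4$.

If $m=3$, the third list has support 3 and order 3, which is impossible. If $m=4$, we may assume $f=3$ after exchanging $y_1$ and $y_2$, and then $\chi=1$. The cone omitting $w$ then has the box point $(2,3,5,1)/8$, of age less than $3/2$.

So (A) holds. All $q_i\le2/3$, because each $x_i$ has exponent at least 3 in some monomial. We contradict (7) for each of the three local types.

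(I) Fewer than $\sum2mq_i/3<m-1$ nonzero box points violate one of the inequalities $\theta_i\ge2q_i/3$. Choose one that violates none. Bad monomials have order at most 1, hence degree at most $3/2$. The lighter of $x_1x_2$ and $x_3x_4$ has degree less than $1/2$. Multiply by it, twice in the case of the constant monomial.

(II) Take $\theta_3=\lfloor(m-1)/2\rfloor/m$. Bad monomials have order $\theta_4\le2/m$, so they have at most two factors and degree at most $4/3$. One of the invariants $x_1x_2$ and $x_3^2x_4$ has degree at most $2/3$. Multiply by it.

(III) A suitable generator has support 4 and age $3/2$. Only the constant monomial is bad, and we multiply it by $x_1x_2$.

### The case $n=5$ with one block

For a simplex $b_0,\dots,b_e$ let
$$G=\{\theta\in(\mathbb R/\mathbb Z)^{e+1}:\textstyle\sum\theta_ib_i\in N\}.$$
This is a union of $g=\gcd(m_i)$ circles. Parametrized by $\theta+sq$, where $q$ is the normalized weight vector, they have total length $V=\sum m_i$. The function $\sum\{\theta_i\}$, which we again call age, has slope 1 and jumps down exactly at the box points. We use its mean square, as is done for factorial ratios in [16].

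Let $e=5$. The age is at least 2, except at the points $sq$ with $0\le s<2$, where it equals $s$. Order the weights as $q_0\ge q_1\ge\dots$. Evaluating the age at $s=1/q_i$ gives $q_i\le1/(i+3)$ for $i\le3$. Hence
$$\Sigma:=\sum q_i^2\le\tfrac16+\tfrac13\cdot\tfrac16+\tfrac14\cdot\tfrac1{12}+\tfrac15\cdot\tfrac1{30}<\tfrac14.$$

Let $\psi(x)=\{x\}-\frac12$ and $\kappa=\sum\theta_i$. The function
$$F=\sum\psi(\theta_i)-\psi(\kappa)=\lfloor\text{age}\rfloor-\tfrac52$$
is odd almost everywhere. So $|F|=\frac12$, except on two unit arcs where $|F|=\frac52$ and two where $|F|=\frac32$. The mean of $F^2$ is therefore $\frac14+16/V$.

By Fourier expansion, the mean of $\psi(\chi)\psi(\chi')$ is $1/(12jj')$, where $j\chi=j'\chi'$ is the minimal relation between the two characters. Write $\gamma_{ij}$ for the value of $1/(jj')$ belonging to $\theta_i,\theta_j$, and $\gamma_i$ for the one belonging to $\theta_i,\kappa$. Comparing the two computations gives
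$$96/V=2+\sum_{i<j}\gamma_{ij}-\sum_i\gamma_i.$$

Let $J$ be the set of $i$ for which $\kappa$ is a multiple of $\theta_i$, and let $x=\sum_Jq_i$. On $J$ we have $\gamma_i=q_i$ and $\gamma_{ij}\ge q_iq_j$. Outside $J$ we have $\gamma_i\le q_i/4$. Thus
$$\frac{96}V\ge2+\frac{x^2-\Sigma}2-x-\frac{1-x}4\ge\frac{43}{32},$$
so that $V\le71$ and $g\le11$.

Since $B$ is not thin, the 64 subset sums of the $\theta_i$ are distinct characters of $G$. So the 64 subset sums of the $m_i$ take each multiple of $g$ at most $g$ times. Spreading each of them over an interval of length $g$ gives a probability density bounded by $1/64$, whose variance is at least $64^2/12>341$. But this variance is $V^2\Sigma/4+g^2/12<326$, a contradiction.

### The case $n=5$ with several blocks

We need a fact on small groups.

**Lemma 8:** In a Gorenstein cone of order 2, 3, 4, 5, 6 or 8, some proper nonempty subset of the characters has sum zero.

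*Proof:* The group is cyclic. If there is no such subset, the partial sums of the characters are distinct in every ordering. So the order is at least 5. For order 5 all characters are equal, giving a point of age 1.

For even order, the involution shows that exactly four characters are odd, and no two of these are opposite. After multiplication by a unit, either their residues have sum at most $|H|$, or $|H|=8$ and they all lie in $\{1,5\}$. Then a generator or its double has age 1. $\Box$

The first block has dimension $e\ge2$, since $B$ contains no vectors $\pm b$. It is unimodular if $e\le3$. We show that in every case (A) holds, with $m\le5$.

*A preliminary observation.* If $k\le3$ and $T$ has $\mathrm P_\nu$ with $\nu\ge3$, then $m\le\nu$.

Otherwise $T\setminus p$ has a pair $x_1,x_2$. The corresponding element of $M$ takes the value $-(m_1+m_2)/m$ on $p$. As $B$ is not thin, $m_1=m_2=m$. If $k=3$, faithfulness of $\chi_1$ gives $m_3=m$ too. So all cones of $T$ have the same group $\mathbb Z_m$, with characters $c_i-c_j$, and each has a pair. We may take $c_0,c_1,c_2=0,1,-1$.

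For $k=2$ this gives $m=3$. For $k=3$ it gives $m=3$, or $c_3=\pm2$, or $c_3=3=-3$ with $m$ odd. If $c_3=\pm2$, the sum of two of the $c_i$ equals the sum of the other two, and $B$ is thin. This proves the observation.

*$e=2$.* We claim that the quotient tower has $\mathrm P_3$. Suppose one of its cones has order $r\ge4$ and characters $\varphi_1,\varphi_2,\varphi_3$ without a pair. If the cone over it omitting $y_j$ is paired, both $c_j-c_i$ are faithful and occur among the $\varphi$'s. This cannot happen for two values of $j$. So we may assume that the cones $j=0,2$ are Gorenstein, which with $c_0=0$ means $3c_2=0$.

If the cone $j=1$ is Gorenstein too, then elements of $3H$ have support at most 3. So $3H=0$ and $r\le3$. Otherwise $c_1$ and $c_1-c_2$ are faithful, and the cone $j=0$ has characters
$$(c_1,\ c_2,\ c_1,\ c_1-c_2,\ -3c_1).$$
Take $g$ with $c_1(g)=1/r$. If $c_2=0$, then $g$ has age 1. If $c_2\ne0$ and $r\ge9$, then $3g$ has age 1. If $c_2\neq0$ and $r=6$, then $c_1,c_1-c_2$ is a pair among the $\varphi$'s. This proves the claim.

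Lemma 6(b) and the observation give $m\le3$. A block $(1,1,2)$ cannot occur in the fibre, because its box point would have two coinciding marks and so a lift of support at most 3. Thus the fibre is unimodular, and Lemma 7 gives (A).

*$e=3$.* The quotient tower has no box point $(1/q,0)$ with $q$ prime, since (4) would force $q=2$ and four distinct marks in $\frac12\mathbb Z/\mathbb Z$. So the group of each of its cones is generated by a point $(1,r-d)/r$ with $d$ a unit modulo $r$. We claim $\mathrm P_4$.

Suppose $d\ge2$ and $r\ge5$. Inequality (5) gives $\lceil4\theta_1\rceil+\lceil4\theta_2\rceil\ge4$. For the generator this yields $d<r/2$. For its multiple by $j=\lceil r/2d\rceil$ it yields $j\ge r/4$. Hence $d=2$, or $d=3$ and $r\in\{7,8\}$. The same holds for the inverse of $d$, which leaves only $(1,5)/8$.

Twice this point has age $1/2$. By Lemma 5 all four of its lifts have age 2 and support 5, so all four cones are Gorenstein. Then $4(c_i-c_j)=0$, and the involution has support 2. This proves the claim.

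The fibre is unimodular. The observation (for $k=2$) or Lemma 6(a) (for $k=1$) gives $m\le4$, and Lemma 7 gives (A).

*$e=4$.* Here $T=\{x,p\}$. All nonzero box points of the first block have support 4 and age 2. So on its group $G$ the jumps other than 0 are simple, and consecutive ones are at distance 1.

If the weights are not all equal, the jumps on the identity component are at $s=3,4,\dots,h-3$. For $h\ge7$ there are then coordinates with periods 3, 4 and 5, and a double jump at $s=12$. So the weights are $(1,1,1,1,1)$ or $(1,1,1,1,2)$.

On any other component the $h$ jumps are equally spaced. For the second weight system this is impossible, because twice that component would be another one with a double jump. For the first, the group of components is generated by $(0,1,2,3,4)/5$. There are thus three cases.

*The block of $\mathbb P^4/\mathbb Z_5$.* The five cones omitting $p$ have the same group $H$, of order $5m$. As $\chi_x$ is not faithful, each has $\kappa=0$ or $\kappa=\chi_x$. Three of them have the same $\kappa$, so $5(c_i-c_j)=0$ for these indices. Then elements of $5H$ have support at most 3, which gives $5H=0$ and $m=5$. The five lifts of $x/5$ have ten coincidences of marks among them, whereas (4) allows one each. So this case does not occur.

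*The block of $\mathbb P^4$.* By (5), $m\le5$. In case (B) we have $m=5$ and a relation $x+p+d_1y_1+d_2y_2+d_3y_3=0$ with positive integers $d_i$. Each $3d_i\le2+\sum d_j$, since otherwise $y_i$ has exponent at most 2 in all monomials and $-y_i$ is admissible. So two of the $d_i$ are equal. This supplies a third linear form with values $1,-1$, besides the two in the proof of Lemma 7. Two of the eight subset sums of these forms agree modulo $M$, so $B$ is thin. Hence (A) holds.

*The block $y_1+\dots+y_4+2w=0$.* Consider a lift of $x/m$. By (5), $m\le6$.

If $m=5$, then (5) gives $\delta=0$. After a rotation the marks are $0,\frac15,\frac25,\frac12,\frac35,\frac45$, and $A+\rho(\frac25)=\frac95<2$.

If $m=6$, put the marks of the $y_i$ in $\frac16\mathbb Z$. By (4) for the triple of the lift, the marks of $w$ are not in $\frac16\mathbb Z$, so we may take them to be $\frac14,\frac34$. By (4) for its double, at most one mark of a $y_i$ lies in $\{0,\frac12\}$. So three of them are at distance $\frac1{12}$ from a mark of $w$. The nonnegative numbers $\rho-\frac{11}6$ have sum $1-\delta$, and each gap of length $\frac1{12}$ contributes at least $\frac12$. This gives first $\delta=0$ and then a contradiction.

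Hence $m\le4$, and (A) holds if $w\in\tau$.

Suppose $w\notin\tau$. Then $w$ and $p$ are nonpositive combinations of $\sigma=\{y_1,\dots,y_4,x\}$. So every element of $M$ with values $0,-1$ on $\sigma$ is a monomial. The monomials that are bad for $-w$ are those equal to $-1$ on all $y_i$, and they lie on a line.

Consider the one with the least exponent of $x$. If $\sigma$ is paired, it is a sum of good monomials given by the two pairs, and by $x$ if $\chi_x=0$. Otherwise it is a sum of two good monomials by Lemma 8. The same argument applies at the other end, with $x$ and $p$ exchanged. So $-w$ is admissible, contrary to our assumption.

### End of the proof

We are in case (A) with $n=5$ and $m\le5$, and we contradict (7). All $q_i\le1/3$, since otherwise $-x_i$ is admissible for $C$. In a paired cone the monomial $x_5$ is the sum of the negatives of the invariants $x_1x_2$ and $x_3x_4$, so it can always be discarded.

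*Gorenstein, with no zero character.* Take a generator of age 2. Only the constant monomial is bad, and it splits by Lemma 8.

*Paired, with $\kappa$ faithful.* Take $\theta_5=1/m$. The bad monomials are the $x_i$ with $\chi_i=\kappa$, and each of them can play the role of $x_5$.

*Paired, with $m=4$ and $\kappa$ of order 2.* Take $\theta=(1,3,1,3,2)/4$, numbered so that $q_3\le q_1\le q_2$. Besides $x_5$, the bad monomials are quadratic in $x_1,x_3$. Multiplying them by $x_3x_4$ gives degree at most $2q_1+q_3+q_4<1$.

*Paired, with $\chi_5=0$.* Now $x_5$ is an invariant, so $q_5/q_p$ is an integer. It is at least 2, because $C$ is not thin. We use $v=\theta+x_5$. The bad monomials are $1$ and $x_5$, which split, and the monomials of order 1 in $x_1,\dots,x_4$. The squarefree ones can be multiplied by $x_5$. For the others we distinguish four cases. Note that one of $x_1,\dots,x_4$ lies in $T$, so the least of their weights is at most $q_p$.

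1. Let $m=2$. Multiply $x_1^2$ by the lighter of $x_5$ and $x_2x_3$. The degree is at most $2q_1+(1-q_1)/2\le1$. The other squares are treated alike.

2. Let $m=4$, or let $m=5$ with $\chi_3=\pm\chi_1$. There is a $\theta$ with $\theta_1,\dots,\theta_4\ge2/5$, and then all monomials of order 1 are squarefree.

3. Let $m=5$ otherwise. Renumber so that $\theta_i=i/5$ for $i\le4$ and $x_1$ is the lightest of the four. Since $q_p+q_5\ge3q_1$, the monomials $x_1^5$, $x_1^3x_2$ and $x_1^2x_3$ can be multiplied by $x_1x_4$. For $x_1x_2^2$, the products with $x_1x_4$ and with $x_5$ have degrees adding up to at most $1+3q_2\le2$. So one of them is a monomial.

4. Let $m=3$. Number so that $\chi_1=\chi_3=-\chi_2=-\chi_4$, $q_1\le q_3$ and $q_1\le q_2\le q_4$. Let $\mu=\min(q_1+q_2,q_5)$. The remaining bad monomials are the cubics in $x_1,x_3$ or those in $x_2,x_4$, depending on the choice of $\theta$. We are done unless $3q_3+\mu$ and $3q_4+\mu$ both exceed 1.

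In this last situation $2\mu+2(1-\mu)/3<1$, so $\mu<1/4$ and $q_3,q_4>1/4$. Therefore all monomials of $C$ are good for $y=-x_3-x_4$. The set $\{p,x_1,x_2,x_5\}$ is a base of $C\cup\{y\}$ over the plane of the unimodular triangle $x_3,x_4,y$, with unchanged multiplicities. Comparing weights shows $T\subseteq\{p,x_1,x_2\}$.

Put $r_i=q_i/q_p$, so that $r_1\le1$ and $r_5\ge2$. The vector $z=p+r_1x_1+r_2x_2+r_5x_5$ lies in the plane. Let $\xi$ be any real vector that is a lattice point modulo the plane. By the covering bound there is a lattice point $v$ with the same image such that $\langle a,v\rangle\ge\langle a,\xi\rangle-1$ for all monomials $a$ of $C$.

If $3r_2\ge2(r_5+2)$, then $T=\{p,x_1\}$. Take
$$\xi=\frac{x_1-x_2}3+\frac z{3r_2}.$$
This is a nonnegative combination of elements of $C$ with coefficient sum $(1+r_1+r_2+r_5)/3r_2<1$. So $v$ is admissible for $B$. Its image modulo $U$ is $x_1/3$, contradicting (M1).

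Otherwise $\lambda=\min(1/3r_1,\,2/3r_2,\,1/r_5)$ satisfies $\lambda(r_5+2)>1$. Take
$$\xi=\tfrac13x_1+\tfrac23x_2+x_5-\lambda z.$$
Multiply every monomial by $u=x_1x_2$ as often as possible. The results satisfy $\langle a,p\rangle\le r_1+r_2-2$, and hence
$$\langle a,\xi\rangle\ge-2+\lambda(r_1+r_2+r_5)-\lambda(r_1+r_2-2)>-1.$$
Since also $\langle-u,v\rangle=-1$, the point $v$ is admissible for $C\cup\{y\}$. Lemma 3, with coefficients $(\frac13,\frac23,1)$, gives a base of smaller type than $T$. This contradiction proves the proposition. $\Box$

**Remarks:** The intermediate polyhedra need not be reflexive, so the intermediate fourfolds need not have smooth crepant resolutions. Besides inclusions, the path from a given system to $\mathbb P(1,1,2,4,8,16)$ uses Lemma 2 at most five times. I do not claim that the five dimensional reflexive polyhedra are connected by inclusions among themselves alone.

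**Example:** The fan of $\mathbb P^n$ is thin, and Lemma 2 turns it into the fan of $\mathbb P^{n-1}$. The resulting path from the sextic passes through the weight systems $(1,1,1,1,1,5)/10$, $(1,1,1,1,4,8)/16$ and $(1,1,1,3,6,12)/24$, and ends at $(1,1,2,4,8,16)/32$.
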